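\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\osc}{\mathop{\rm osc}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\FS}{{\rm FS}}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\oL}{\mathcal L}
\newcommand{\oN}{\mathcal N}
\newcommand{\oD}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sM}{\mathsf M}
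\newcommand{\sQ}{\mathsf Q}
\newcommand{\vep}{\varepsilon}

\title[Hodge spectrum and hole events]{Hodge spectrum and hole events\\ for zeros of random holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact K\"ahler manifold of dimension $d$, we prove that the inverses of the non-zero eigenvalues of the Hodge Laplacian are $2(d+1)$-Lipschitz functions of the K\"ahler potential, for the oscillation norm. We deduce a spectral Lefschetz theorem: in every degree, the non-zero spectrum of an $m$-dimensional zero set of sections of $\oL^n$ has an explicit limit, provided that the condition number is $e^{o(n)}$. For Gaussian sections, the probability that an eigenvalue on functions falls below its limit by a fixed amount lies between $e^{-Cn^{m+1}}$ and $e^{-cn^{m+1}}$. The lower bound comes from a hole event on an $m$-dimensional subvariety.
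\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The theory of zeros of random polynomials goes back to Littlewood--Offord and Kac \cite{LO,Kac}. It asks what a typical zero set looks like, and how unlikely an atypical one is. The basic atypical event is the \textit{hole event}, on which a given domain contains no zero. For the Gaussian entire function, Sodin--Tsirelson \cite{ST} found the order of its probability. Ghosh--Nishry \cite{GN} and Nishry--Wennman \cite{NW} described the zeros conditioned on it.

\smallskip

Shiffman--Zelditch \cite{SZ} proved that the zeros of random sections of high powers $\oL^n$ of a positive line bundle are equidistributed, see also Dinh--Sibony \cite{DS}. In dimension $d$, the logarithm of a hole probability has order $-n^{d+1}$ \cite{SZZ}. On compact Riemann surfaces, Dinh--Ghosh--Wu \cite{DGW} found the limit distribution of the conditioned zeros and its forbidden set, and Wu--Xie \cite{WX} estimated the speed of convergence for the hole probability. Following Zeitouni--Zelditch \cite{ZZ}, these works study the zeros of a section $s$ through the quasi-potential $n^{-1}\log\|s\|$.

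\smallskip

On a Riemann surface the zero set is finite. In higher dimension it is a compact K\"ahler manifold, and weak convergence of currents does not see its geometry: a reducible divisor can be as well distributed as an irreducible one. Ancona--Gayet \cite{AG1} began the study of the spectral gap of random zero sets. They bounded it from below by $\exp(-n^C)$, and later by a negative power of $n$ in the case of curves \cite{AG2}.

We show that quasi-potentials govern the spectrum too, on forms of every degree, once they are measured in the uniform norm. We then determine the order of the probability that the spectrum on functions deviates, and hole events reappear there.

\medskip

We first fix some terminology. Let $(Y,\omega)$ be a connected compact K\"ahler manifold of dimension $d$, and let $\Delta=\dd\dd^*+\dd^*\dd$. We write $\ddc=\frac i\pi\partial\dbar$ and $\osc u=\max u-\min u$. Let $B^{p,q}(Y,\omega)$ be the space of smooth $(p,q)$-forms that are primitive and coclosed. It is stable under $\Delta$. For $p+q<d$, let
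$$0<\lambda^{p,q}_1(Y,\omega)\leq\lambda^{p,q}_2(Y,\omega)\leq\cdots$$
be the positive eigenvalues of $\Delta$ on it, with multiplicity. These sequences determine the non-zero spectrum of $\Delta$ in every bidegree, see \eqref{e:mult}. The numbers $\lambda_j:=\lambda_j^{0,0}$ are the usual eigenvalues on functions.

\begin{theorem}\label{t:1}
Let $\omega$ and $\omega'=\omega+\ddc u$ be K\"ahler forms on a compact complex manifold $Y$ of dimension $d$. Then for all $p+q<d$ and $j\geq1$,
$$\Big|\frac1{\lambda_j^{p,q}(Y,\omega')}-\frac1{\lambda_j^{p,q}(Y,\omega)}\Big|\leq 2(d+1)\osc u.$$
\end{theorem}

Nothing is assumed on the curvature or on the volume forms, and the two metrics can be arbitrarily far from each other pointwise. Uniform lower bounds for eigenvalues on functions are known under integrability conditions on the volume form, by work of Guo--Phong--Song--Sturm \cite{GPSS}, see also \cite{GT,Vu}. For upper bounds in a K\"ahler class, see \cite{Yuan}.

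\medskip

Now let $X$ be a connected projective manifold of dimension $d\geq2$. Let $(\oL,\fh)$ be a Hermitian line bundle whose Chern form $\omega$ is K\"ahler. Fix $1\leq r\leq d-1$ and put
$$m:=d-r,\qquad H_n:=H^0(X,\oL^n)^{\oplus r}.$$
For $s\in H_n$ and $x$ in its zero set $Z_s$, let $\tau_s(x)$ be the least of the $r$ singular values of $\nabla s(x)$. The \textit{condition number} of $s$ is
$$\kappa(s):=\max_X\|s\|\,\big/\min_{Z_s}\tau_s.$$
When it is finite, $Z_s$ is a connected manifold of dimension $m$. We endow $X$ and $Z_s$ with the metric $\omega$ and drop it from the notation.

The Lefschetz theorem compares the harmonic forms of $X$ and $Z_s$. Our second theorem compares the rest of the spectrum.

\begin{theorem}\label{t:2}
Let $k=p+q<m$.
\begin{enumerate}
\item There is a constant $C=C(X,\oL,\fh)$ such that for all $n,j\geq1$ and all $s\in H_n$ with $\kappa(s)<\infty$,
$$\frac1{\lambda_j^{p,q}(Z_s)}\leq\frac{d-k}{m-k}\cdot\frac1{\lambda_j^{p,q}(X)}+C\,\frac{\log(2n+\kappa(s))}n.$$
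\item If $s_n\in H_n$ and $\log^+\kappa(s_n)=o(n)$, then for every $j\geq1$,
\begin{equation}\label{e:limit}
\lim_{n\to\infty}\lambda_j^{p,q}(Z_{s_n})=\frac{m-k}{d-k}\,\lambda_j^{p,q}(X).
\end{equation}
\item One cannot replace $o(n)$ by $O(n)$ in (2). For all $\lambda>0$ and $j\geq 1$, there are $s_n\in H_n$ with $\log^+\kappa(s_n)=O(n)$ and $\lambda_j(Z_{s_n})\leq\lambda$ for $n$ large.
\end{enumerate}
\end{theorem}

In particular, a bound $\kappa(s)\leq e^{O(n)}$ gives a uniform spectral gap in all degrees. This includes the middle degree, where the kernel has dimension of order $n^d$. Assertion (2) applies to the hypersurfaces of Donaldson \cite{Don}, whose condition numbers are bounded.

\smallskip

Let $\bP_n$ be the standard complex Gaussian measure of $H_n$ for the $L^2$ inner product given by $\fh$ and $\omega^d$. For $r=1$, it gives the zero set the same law as the Fubini--Study measure used in \cite{DGW}.

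\begin{theorem}\label{t:3}
\begin{enumerate}
\item For almost every sequence $(s_n)$ with respect to $\prod\bP_n$, the convergence \eqref{e:limit} holds for all $p+q<m$ and $j\geq1$.
\item Let $j\geq1$ and $0<\lambda<\frac md\lambda_j(X)$. There are constants $c,C>0$ such that for $n$ large,
$$e^{-Cn^{m+1}}\leq\bP_n\big(\lambda_j(Z_s)\leq\lambda\big)\leq e^{-cn^{m+1}}.$$
\end{enumerate}
\end{theorem}

The speed in (2) does not depend on $d$. It is the speed of a hole event in dimension $m$, for the following reason. Suppose that $Z_s$ contains a fixed subvariety $Y$ of dimension $m$. The residual part of $Z_s$ meets $Y$ along the zeros of a section on $Y$. If this section has a large hole $D$, then every nearby zero set contains an almost isometric copy of $D$, and hence has a small eigenvalue. For random curves, this is a hole event on a compact Riemann surface, with the speed $n^2$ of \cite{DGW}. The upper bound says that no mechanism has a smaller speed.

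We do not determine the exact constant in (2), nor the speed of deviations for forms of positive degree. The spectrum conditioned on a hole in $X$ itself is also left open, see Remark \ref{r:hole}.

\smallskip

To prove Theorem \ref{t:1}, we write the derivative of $\Delta$ as an iterated commutator of $u$ with operators that preserve the eigenspaces. For functions, the derivative of an eigenvalue in a K\"ahler class was computed by Apostolov--Jakobson--Kokarev \cite{AJK}, and that case of Theorem \ref{t:1} can be derived from their formula. We have not found the inequality in the literature. The formula for the variation of the Hodge star is the one used in the theory of analytic torsion \cite{BGS}. The shifted Lefschetz structure of Lemma \ref{l:structure} is a spectral form of one used by K\"unnemann \cite{Kun}.

For Theorem \ref{t:2}, we apply Theorem \ref{t:1} to a K\"ahler form that puts almost all the volume of $X$ in a thin tube around $Z_s$. There it is close to a metric of Calabi type \cite{Cal}; compare Biran's decomposition \cite{Bir}. For Theorem \ref{t:3}, we show that the points where $\nabla s$ is exponentially degenerate form a set of small capacity, outside an event of the required probability.

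\medskip

\noindent\textbf{Organization.} Section \ref{s:pot} proves Theorem \ref{t:1}. Section \ref{s:tube} constructs the concentrated K\"ahler forms, and Section \ref{s:proof2} proves the first two assertions of Theorem \ref{t:2}. The probabilistic estimates are in Section \ref{s:sing}. Section \ref{s:dev} proves Theorem \ref{t:3} and the last assertion of Theorem \ref{t:2}. Examples are given in Section \ref{s:ex}.

\medskip

\noindent\textbf{Notations.} From Section \ref{s:tube} on, $c$ and $C$ denote positive constants which depend only on $(X,\oL,\fh)$, unless stated otherwise, and may change from line to line. For sections, $\|s\|$ is the pointwise norm and $\|s\|_2$ is the $L^2$ norm. For forms and functions, $|\cdot|$ is the pointwise norm and $\|\cdot\|$ is the $L^2$ norm. We write $\B(\rho)$ for the ball of radius $\rho$ centered at $0$ in a complex Euclidean space.

\section{Quasi-potentials and proof of Theorem \ref{t:1}}\label{s:pot}

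In this section, $(Y,\omega)$ is a compact K\"ahler manifold of dimension $d\geq1$. Let $L$ be the wedge product with $\omega$, and $\Lambda$ its adjoint. We use the K\"ahler identities \cite[Chapter VI]{Dem}
$$[\dbar^*,L]=i\partial,\quad[\partial^*,L]=-i\dbar,\quad[\Lambda,\partial]=i\dbar^*,\quad[\Lambda,\dbar]=-i\partial^*,$$
and $[L,\Lambda]=k-d$ on $k$-forms. The last identity gives $\|\Lambda\|\leq(d+1)/2$.

\subsection{Eigenspaces}

Let $E_\lambda$ be the $\lambda$-eigenspace of $\Delta$ on forms of all degrees. It is stable under $\partial,\dbar,L$ and their adjoints. For $\lambda>0$, put
$$G_\lambda:=E_\lambda\cap\ker\partial^*\cap\ker\dbar^*,\qquad L_\lambda:=L+\frac{2i}\lambda\partial\dbar,\qquad\oD:=\{1,\partial,\dbar,\partial\dbar\}.$$

\begin{lemma}\label{l:structure}
Let $\lambda>0$.
\begin{enumerate}
\item $E_\lambda$ is the orthogonal sum of the spaces $DG_\lambda$, $D\in\oD$. On $G_\lambda$, the operator $D$ multiplies norms by $(\lambda/2)^{(\deg D)/2}$.
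\item $L_\lambda$ and $\Lambda$ preserve $G_\lambda$, are adjoint there, and satisfy $[L_\lambda,\Lambda]=k-(d-1)$ in degree $k$. Hence $G_\lambda$ is the orthogonal sum of the spaces $L_\lambda^l(B^{p,q}\cap E_\lambda)$ with $0\leq l\leq d-1-p-q$.
\item If $a\in B^{p,q}\cap E_\lambda$ and $k=p+q<d$, then
\begin{equation}\label{e:eigen}
-2i\partial\dbar a\wedge\omega^{d-k-1}=\frac\lambda{d-k}\,a\wedge\omega^{d-k}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
On $E_\lambda$ we have $\partial\partial^*+\partial^*\partial=\dbar\dbar^*+\dbar^*\dbar=\lambda/2$, and the other anticommutators of these four operators vanish. This gives (1).

The operator $\Lambda$ commutes with $\partial^*$ and $\dbar^*$, so it preserves $G_\lambda$. For $a\in G_\lambda$,
$$\dbar^*La=i\partial a,\quad\dbar^*\partial\dbar a=-\tfrac\lambda2\partial a,\quad\partial^*La=-i\dbar a,\quad\partial^*\partial\dbar a=\tfrac\lambda2\dbar a,\quad[\Lambda,\partial\dbar]a=\tfrac{i\lambda}2a.$$
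The first four equalities show that $L_\lambda a\in G_\lambda$, and the last one gives the commutator. Since $\partial\dbar a$ is orthogonal to $G_\lambda$, the operator $L_\lambda$ is the adjoint of $\Lambda$ on $G_\lambda$. We get a unitary representation of $\mathfrak{sl}_2$, and (2) is its Lefschetz decomposition. Finally, \eqref{e:eigen} is the relation $L_\lambda^{d-k}a=0$.
\end{proof}

Equation \eqref{e:eigen} is trivially true for $\lambda=0$. For $\lambda>0$, the lemma gives
\begin{equation}\label{e:mult}
\sum_{p,q}\dim E_\lambda^{p,q}\,x^py^q=(1+x)(1+y)\sum_{p+q<d}\dim(B^{p,q}\cap E_\lambda)\,x^py^q\sum_{l=0}^{d-1-p-q}(xy)^l.
\end{equation}
This system is triangular. So $\dim(B^{p,q}\cap E_\lambda)$ is a universal integer combination of the numbers $\dim E_\lambda^{p',q'}$. By Weyl's law, the counting function of $(\lambda_j^{p,q})_j$ is asymptotic to that of $(\lambda_j)_j$ multiplied by
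\begin{equation}\label{e:b}
b_{p,q}:=\binom{d-1}p\binom{d-1}q-\binom{d-1}{p-1}\binom{d-1}{q-1}>0.
\end{equation}
In particular, each sequence is infinite. The kernel of $\Delta$ on $B^{p,q}$ has dimension $h^{p,q}-h^{p-1,q-1}$.

For an eigenform $a\in B^{p,q}$, let $V(a)$ be the span of the forms $DL^la$ with $D\in\oD$, $l\geq0$. It has an orthogonal basis made of forms $DL_\lambda^la$, or of forms $L^la$ if $a$ is harmonic. It is stable under $L$ and $\Lambda$. By Weil's formula, it is therefore stable under the complex linear Hodge star $*$. When $a$ runs through an orthonormal basis of eigenforms of $\bigoplus B^{p,q}$, the spaces $V(a)$ form an orthogonal decomposition of the space of all forms.

\begin{lemma}\label{l:proj}
Let $P$ be the orthogonal projection onto the closure of $B^{p,q}$. For every smooth form $\beta$, we have $\|\dd P\beta\|\leq\|\dd\beta\|$ and
$$\|\beta-P\beta\|\leq C_d\big(\|\beta-\beta^{p,q}\|+\|\Lambda\beta\|+\dist(\beta,\ker\dd^*)\big).$$
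\end{lemma}

\begin{proof}
The projection $P$ commutes with $\Delta$. If $\beta'$ is the coclosed part of $\beta$, then $P\beta=P\beta'$ and $\|\dd P\beta\|^2=\langle\Delta P\beta',P\beta'\rangle\leq\langle\Delta\beta',\beta'\rangle=\|\dd\beta\|^2$.

For the second inequality, we may assume that $\beta$ has bidegree $(p,q)$ and lies in some $E_\lambda$. Let $a$ be its component in $G_\lambda$, with $a=\beta$ if $\lambda=0$. For $\lambda>0$, Lemma \ref{l:structure} gives
$$\dist(\beta,\ker\dd^*)^2=\lambda^{-1}\big(\|\partial^*\beta\|^2+\|\dbar^*\beta\|^2\big)\geq\tfrac12\|\beta-a\|^2.$$
In a unitary representation of $\mathfrak{sl}_2$, the non-zero singular values of $\Lambda$ are at least $1$. Hence $\|a-Pa\|\leq\|\Lambda a\|\leq\|\Lambda\beta\|+\|\Lambda\|\,\|\beta-a\|$. Since $P\beta=Pa$, the lemma follows.
\end{proof}

\subsection{Variation of the eigenvalues}

\begin{proof}[Proof of Theorem \ref{t:1}]
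Adding a constant, we assume that $\max|u|=\frac12\osc u$. Put $\omega_t:=\omega+t\,\ddc u$ for $0\leq t\leq1$, and denote derivatives in $t$ by dots. We work at a fixed value $t_0$.

Let $\Gamma$ be the wedge product with $\ddc u$. Diagonalize $\ddc u$ in a unitary coframe $(\xi_l)$ at a point, with eigenvalues $\gamma_l$. The logarithmic derivative of $|\xi_I\wedge\overline\xi_J|^2\omega_t^d$ is
$$\sum_l\gamma_l-\sum_{l\in I}\gamma_l-\sum_{l\in J}\gamma_l,$$
which is also the eigenvalue of $S:=[\Lambda,\Gamma]$ on $\xi_I\wedge\overline\xi_J$. So the derivative of the $L^2$ product $\langle a,b\rangle$ is $\langle Sa,b\rangle$. Differentiating $\langle\dd a,b\rangle=\langle a,\dd^*b\rangle$ shows that the derivative of $\dd^*$ is $[\dd^*,S]$. Together with the Leibniz rule, we obtain
\begin{equation}\label{e:comm}
\dot\Delta=\dd[\dd^*,S]+[\dd^*,S]\dd,\qquad S=[\Lambda,\Gamma],\qquad\Gamma=\frac i\pi\big(\partial[\dbar,u]+[\dbar,u]\partial\big),
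\end{equation}
where $u$ acts by multiplication.

Let $\lambda>0$ be an eigenvalue, and $\Pi$ the orthogonal projection onto $E_\lambda$. It commutes with $\dd,\dd^*,\partial,\dbar$ and $\Lambda$. On $E_\lambda$, the operators $\dd,\dd^*$ have norm at most $\sqrt\lambda$, and $\partial,\dbar$ have norm at most $\sqrt{\lambda/2}$. So \eqref{e:comm} gives successively
$$\|\Pi\Gamma\Pi\|\leq\frac\lambda\pi\osc u,\qquad\|\Pi S\Pi\|\leq\frac{(d+1)\lambda}\pi\osc u,\qquad\|\Pi\dot\Delta\Pi\|\leq\frac{4(d+1)\lambda^2}\pi\osc u.$$

The operators $\Delta_t$ form an analytic family with fixed domain $W^{2,2}$, and $\lambda$ is an isolated semisimple eigenvalue at $t_0$. By \cite[II.2.3 and VII.1.3]{Kato}, the nearby eigenvalues of $\Delta_t$ are $\lambda+(t-t_0)\nu+o(t-t_0)$, where $\nu$ is an eigenvalue of $\Pi\dot\Delta\Pi$.

The dimension of $\ker\Delta_t$ is constant. If $A>0$ is not an eigenvalue at $t_0$, the number of eigenvalues in $(0,A)$ is constant near $t_0$ in each bidegree. By \eqref{e:mult}, the same is true on $B^{p,q}$. Thus $t\mapsto\lambda_j^{p,q}(Y,\omega_t)$ is continuous and positive. By the above, all Dini derivatives of its inverse are bounded in absolute value by $\frac4\pi(d+1)\osc u$. The theorem follows.
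\end{proof}

\section{K\"ahler forms concentrated near a zero set}\label{s:tube}

Let $s\in H_n$ with $\kappa(s)<\infty$ and $\max\|s\|=1$, and write $Z=Z_s$. Let $K\geq\max(n,K_0)$, where $K_0$ is a large constant. Put
$$Z^K:=\{x\in Z:\ \tau_s(x)>1/K\},\qquad R:=K^4.$$
For $0<t<1$, define
$$u_t:=\frac1{2n}\log\big(\|s\|^2+t^2\big),\qquad\theta_t:=\omega+\ddc u_t.$$
Let $e$ be a local holomorphic frame of $\oL$ with $\|e\|=\exp(-\varphi)$, and write $s=Fe^n$. Then
\begin{equation}\label{e:theta}
\theta_t=\frac1{2n}\ddc\log\big(|F|^2+t^2\exp(2n\varphi)\big)\geq\frac{t^2}{\|s\|^2+t^2}\,\omega.
\end{equation}
So $\theta_t$ is a K\"ahler form on $X$.

\subsection{The model}

Let $\pi:\oN\to Z$ be the total space of $(\oL^n)^{\oplus r}|_Z$, and $|w|$ the Hermitian norm in its fibers. Put
$$\Theta:=\pi^*\omega+\frac1{2n}\ddc\log(1+|w|^2).$$
Above a point where $\varphi$ and $\dd\varphi$ vanish, we have
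\begin{equation}\label{e:model}
\Theta=\frac{\pi^*\omega}{1+|w|^2}+\frac1n\omega_\FS,\qquad\omega_\FS:=\frac12\ddc\log(1+|w|^2)\ \text{ on }\C^r.
\end{equation}
For $z\in Z$, let $A_z:\oN_z\to(T_zZ)^\perp$ be the inverse of $\nabla s(z)$. Using the exponential map of $(X,\omega)$, define
$$\Phi_t(z,w):=\exp_z(tA_zw)\qquad\text{on}\qquad\Omega:=\{(z,w):\ z\in Z^K,\ |w|<R\}.$$

\begin{lemma}\label{l:tube}
There is a constant $C_0$ such that for $t\leq K^{-C_0-1}$, the map $\Phi_t$ is a diffeomorphism of $\Omega$ onto an open subset of $X$. Moreover, if $J_X,J_\oN$ are the complex structures and $\phi$ is a smooth form on $X$, then
$$|\Phi_t^*\theta_t-\Theta|_\Theta+|\Phi_t^*J_X-J_\oN|_\Theta\leq tK^{C_0},\qquad|\Phi_t^*\phi-\pi^*\phi|_\Theta\leq tK^{C_0}\|\phi\|_{\Cc^1}.$$
\end{lemma}

\begin{proof}
Let $x\in Z^K$. Take a chart centered at $x$ and a frame with $\varphi(x)=0$, with uniform bounds. Then $|F|\leq C$ on $\B(1/n)$. By Cauchy's inequalities, the derivatives of $F$ of order at most $4$ are bounded by $K^C$ on $\B(1/2n)$. The least singular value of $\dd F(x)$ is at least $c/K$.

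Let $z$ be the orthogonal projection of the chart onto $\ker\dd F(x)$, and let $y:=F$. By the inverse function theorem, $(z,y)$ are holomorphic coordinates on a ball of radius $K^{-C}$ about $x$. The change of coordinates and its inverse have derivatives of order at most $4$ bounded by $K^C$. In these coordinates $Z=\{y=0\}$, and the frame $e^n$ gives holomorphic coordinates $(z,w)$ on $\oN$.

The map $\Phi_1$ has $\Cc^3$ norm at most $K^C$ for $|z|,|w|\leq K^{-C}$. It sends $(z,0)$ to $(z,0)$. Since $\dd F\circ A_z$ is the identity, the $y$-component of $\Phi_1$ is $w$ plus a term vanishing to second order at $w=0$. Use now the holomorphic coordinates $(z,w')$ on $X$, where $w':=y/t$. By Taylor's formula, in these coordinates $\Phi_t$ is within $tK^C$ of the identity in $\Cc^1$ norm, for $|w|\leq CR$. By \eqref{e:theta},
$$\theta_t=\frac1{2n}\ddc\log\Big(|w'|^2+\exp\big(2n\varphi(z,tw')\big)\Big),$$
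and $\Theta$ is given by the same formula with $t=0$. The derivatives of this potential in $(z,w',t)$, up to order $3$, are bounded by $K^C$. By \eqref{e:model}, $\Theta$ is at least $K^{-C}$ times the Euclidean form. This proves the first estimate. The second holds because $\Phi_t$ is within $tK^C$ of $\pi$ in $\Cc^1$ norm, in the coordinates $(z,y)$.

Finally, suppose that two points of $\Omega$ have the same image. Their base points are at distance at most $2tRK$, so they lie in one of the above charts. There $\Phi_t$ is $\Cc^1$ close to the identity on a convex set, hence injective.
\end{proof}

From now on we fix $t:=K^{-C_0-8d-3}$ and write $\theta:=\theta_t$, $\Phi:=\Phi_t$. Since $\osc u_t\leq Cn^{-1}\log K$, Theorem \ref{t:1} gives
\begin{equation}\label{e:apply}
\frac1{\lambda_j^{p,q}(X,\theta)}\leq\frac1{\lambda_j^{p,q}(X)}+C\,\frac{\log K}n.
\end{equation}
In particular, every positive eigenvalue of $(X,\theta)$, in any degree, is at least $c/K$.

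\subsection{Transplanting forms}

\begin{proposition}\label{p:transplant}
Let $k=p+q<m$. There is a linear map $T$, from the forms $\alpha\in B^{p,q}(Z)$ with compact support in $Z^K$ to $B^{p,q}(X,\theta)$, such that
$$\|T\alpha\|\geq(1-CK^{-3})\|\alpha\|,\qquad\|\dd T\alpha\|\leq(1+CK^{-3})\Big(\frac{d-k}{m-k}\Big)^{1/2}\|\dd\alpha\|+CK^{-3}\|\alpha\|.$$
For $k=0$, the same holds with Lipschitz functions on both sides.
\end{proposition}

\begin{proof}
We first compute on $(\oN,\Theta)$. Put
$$M_a:=\int_{\C^r}(1+|w|^2)^{-a}\omega_\FS^r=\frac{a!\,r!}{(a+r)!}.$$
By \eqref{e:model}, every $l$-form $\gamma$ on $Z$ with $l\leq m$ satisfies
$$\|\pi^*\gamma\|^2=\frac{M_{m-l}}{n^r\,r!}\|\gamma\|^2,\qquad\Lambda\pi^*\gamma=(1+|w|^2)\,\pi^*\Lambda\gamma.$$
We multiply all $L^2$ norms on $\oN$ and on $(X,\theta)$ by the constant for which $\|\pi^*\alpha\|=\|\alpha\|$ in degree $k$. This constant is absorbed in $T$ at the end. Then
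$$\|\dd\pi^*\alpha\|^2=\frac{M_{m-k-1}}{M_{m-k}}\|\dd\alpha\|^2=\frac{d-k}{m-k}\|\dd\alpha\|^2.$$
The form $\pi^*\alpha$ is primitive. By the K\"ahler identities, a primitive form of pure type is coclosed if and only if its differential is primitive. So $\pi^*\alpha$ is coclosed as well.

Let $\chi=\chi_0(|w|/R)$, where $0\leq\chi_0\leq1$ is smooth, equals $1$ on $[0,1/2]$ and is supported in $[0,1)$. By \eqref{e:model}, $|\dd\chi|_\Theta^2\leq CnR^2$. The set $\{|w|\geq R/2\}$ has $\omega_\FS^r$-measure at most $CR^{-2}$, and $(1+|w|^2)^{-(m-k)}\leq CR^{-2}$ on it. Hence
$$\|(1-\chi)\pi^*\alpha\|+\big\||\dd\chi|_\Theta\,\pi^*\alpha\big\|\leq C\sqrt n\,R^{-1}\|\alpha\|\leq CK^{-7/2}\|\alpha\|.$$
In particular, $\|\dd^*(\chi\pi^*\alpha)\|\leq CK^{-7/2}\|\alpha\|$.

Let $\beta$ be the form on $X$, supported in $\Phi(\Omega)$, with $\Phi^*\beta=\chi\pi^*\alpha$. By Lemma \ref{l:tube}, $\Phi$ preserves metrics and complex structures up to an error $CK^{-3}$. So $\beta$ satisfies the two inequalities required of $T\alpha$, and
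$$\|\beta-\beta^{p,q}\|+\|\Lambda\beta\|\leq CK^{-3}\|\alpha\|\qquad\text{on }(X,\theta).$$
For $k=0$ we take $T\alpha:=\beta$.

In general, let $\dd a$ be the exact part of $\beta$, with $a$ coexact. By \eqref{e:apply}, $\|a\|\leq CK^{1/2}\|\dd a\|$. Therefore
$$\|\dd a\|^2=\langle\beta,\dd a\rangle\leq\big|\langle\chi\pi^*\alpha,\dd\Phi^*a\rangle_\Theta\big|+CK^{-3}\|\alpha\|\,\|\dd a\|\leq CK^{-3}\|\alpha\|\,\|\dd a\|.$$
Thus $\dist(\beta,\ker\dd^*)\leq CK^{-3}\|\alpha\|$. By Lemma \ref{l:proj}, the form $T\alpha:=P\beta$ has the desired properties.
\end{proof}

The same construction gives equidistribution.

\begin{lemma}\label{l:equi}
If $K>\kappa(s)$, then for every smooth $(m,m)$-form $\phi$ on $X$,
$$\Big|n^{-r}\int_Z\phi-\int_X\omega^r\wedge\phi\Big|\leq C\,\frac{\log K}n\|\phi\|_{\Cc^2}.$$
\end{lemma}

\begin{proof}
Here $Z^K=Z$. We have $|\pi^*\phi|_\Theta\leq CR^{2m}\|\phi\|_{\Cc^0}$, and $\Omega$ has bounded volume for $\Theta$. So Lemma \ref{l:tube}, the choice of $t$ and integration along the fibers give
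$$\int_{\Phi(\Omega)}\theta^r\wedge\phi=\int_\Omega\Theta^r\wedge\pi^*\phi+O(K^{-3})\|\phi\|_{\Cc^1}=n^{-r}\int_Z\phi+O(K^{-3})\|\phi\|_{\Cc^1}.$$
Take $\phi=\omega^m$ and note that $\int_X\theta^r\wedge\omega^m=n^{-r}\int_Z\omega^m$. We see that the positive form $\theta^r$ has mass $O(K^{-3})$ outside $\Phi(\Omega)$. Finally,
$$\int_X(\theta^r-\omega^r)\wedge\phi=\sum_{l=0}^{r-1}\int_Xu_t\,\ddc\phi\wedge\theta^l\wedge\omega^{r-1-l}=O\big(\max|u_t|\big)\|\phi\|_{\Cc^2}.$$
Since $\max|u_t|\leq Cn^{-1}\log K$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:proof2}

By the Lefschetz theorem for ample vector bundles \cite[Theorem 7.1.1]{Laz}, the restriction $H^l(X,\C)\to H^l(Z_s,\C)$ is an isomorphism for $l<m$. So for $k=p+q<m$, the kernel of $\Delta$ on $B^{p,q}$ has the same dimension for $X$ and for $Z_s$.

\begin{proof}[Proof of Theorem \ref{t:2} (1)]
Normalize $s$ as in Section \ref{s:tube} and take $K:=K_0+n+\kappa(s)$, so that $Z^K=Z$. Put $\rho:=(d-k)/(m-k)$. On $B^{p,q}$ we have $\langle\Delta\alpha,\alpha\rangle=\|\dd\alpha\|^2$. The min-max principle and Proposition \ref{p:transplant} give
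$$\lambda_j^{p,q}(X,\theta)^{1/2}\leq(1+CK^{-3})\big(\rho\,\lambda_j^{p,q}(Z)\big)^{1/2}+CK^{-3}.$$
The left side is at least $cK^{-1/2}$, so $\lambda_j^{p,q}(X,\theta)\leq(1+CK^{-2})\rho\,\lambda_j^{p,q}(Z)$. Combining this with \eqref{e:apply}, we get
$$\frac1{\lambda_j^{p,q}(Z)}\leq(1+CK^{-2})\,\rho\,\Big(\frac1{\lambda_j^{p,q}(X)}+C\frac{\log K}n\Big)\leq\frac\rho{\lambda_j^{p,q}(X)}+C\frac{\log K}n.$$
This is the desired inequality.
\end{proof}

We turn to (2). Write $Z_n:=Z_{s_n}$, and multiply the volume form of $Z_n$ by $n^{-r}$. Then the restriction to $Z_n$ of a fixed smooth form has bounded $L^2$ norm. By Lemma \ref{l:equi}, $n^{-r}[Z_n]\to\omega^r$.

The restriction of a primitive form need not be primitive, and its $L^2$ norm cannot in general be computed from the current $[Z_n]$. We therefore use two Hermitian forms that can. Put $\epsilon:=i^{p-q}(-1)^{k(k-1)/2}$. For $(p,q)$-forms $a,b$ on $Z_n$, define
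$$\sM_n(a,b):=\frac\epsilon{n^r}\int_{Z_n}a\wedge\overline b\wedge\omega^{m-k},\qquad\sQ_n(a,b):=-\frac\epsilon{n^r}\int_{Z_n}2i\partial\dbar a\wedge\overline b\wedge\omega^{m-k-1}.$$
Define $\sM$ and $\sQ$ on $X$ in the same way, with $d$ in place of $m$ and without the factor $n^{-r}$. On fixed smooth forms on $X$, we have $\sM_n\to\sM$ and $\sQ_n\to\sQ$. By Weil's formula and \eqref{e:eigen}, for $a\in B^{p,q}(Z_n)$ and any $b$,
\begin{equation}\label{e:MQ}
\sM_n(a,b)=(m-k)!\,\langle a,b\rangle,\qquad\sQ_n(a,b)=\frac1{m-k}\sM_n(\Delta a,b).
\end{equation}
The same holds on $X$, with $d$ in place of $m$.

\begin{proof}[Proof of Theorem \ref{t:2} (2)]
We prove \eqref{e:limit} by induction on $k=p+q<m$, together with the following statement.

\smallskip
\noindent $(*)$ \textit{Let $a_n\in B^{p,q}(Z_n)$ be unit eigenforms with bounded eigenvalues, zero being allowed. Then every subsequence of $n^{-r}a_n\wedge[Z_n]$ has a further subsequence converging weakly to $a\wedge\omega^r$, for some $a\in B^{p,q}(X)$.}
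\smallskip

Assume both assertions in degrees less than $k$. Let $\alpha\in B^{p,q}(X)$. Write $\alpha|_{Z_n}=\alpha_n+\eta_n$, where $\alpha_n$ is the orthogonal projection onto $B^{p,q}(Z_n)$. If $k=0$, then $\eta_n=0$.

\medskip
\noindent\textbf{Claim.} We have $\eta_n=\partial\dbar h_n+e_n$, with $\|h_n\|\to0$ and $\|e_n\|\to0$.

\begin{proof}[Proof of Claim]
Fix $A>0$. We first show that the part of $\eta_n$ with eigenvalues at most $A$ tends to $0$. This part lies in the sum of the spaces $V(a_n)$, where $a_n$ runs through an orthonormal family of eigenforms of the spaces $B^{p',q'}(Z_n)$, with $k':=p'+q'<k$ and eigenvalues at most $A$. By (1), the size of this family is bounded, and its positive eigenvalues are bounded below. So it suffices to show that $\langle\alpha,v_n\rangle\to0$ for unit $(p,q)$-forms $v_n\in V(a_n)$, with $(p',q')$ fixed.

By Lemma \ref{l:structure}, $*v_n$ is a combination, with bounded coefficients, of forms $DL^la_n$ of degree $2m-k$, with $D\in\oD$. By $(*)$ and Stokes' formula, we have along a subsequence
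$$n^{-r}\int_{Z_n}\alpha\wedge\overline{DL^la_n}\longrightarrow\int_X\alpha\wedge\omega^{l+r}\wedge\overline{Da}.$$
Counting degrees gives $2(l+r)=2d-k-k'-\deg D$. If $D=1$, then $l+r>d-k$, and the limit vanishes because $\alpha$ is primitive. If $D\neq1$, then $l+r\geq d-k$, since $k'<k$ and $l+r$ is an integer. The form $\alpha\wedge\omega^{d-k}$ is a multiple of $*\alpha$, so it is $\partial$-closed and $\dbar$-closed. Thus the limit vanishes in this case too.

Consider now the part of $\eta_n$ with eigenvalues larger than $A$, and decompose it by Lemma \ref{l:structure} (1). The components with $D\neq\partial\dbar$ have total squared norm at most $2A^{-1}\|\dd\alpha|_{Z_n}\|^2$. The remaining component is $\partial\dbar h_n$, with $\|h_n\|\leq2A^{-1}\|\alpha|_{Z_n}\|$. Letting $A$ tend to infinity slowly with $n$ proves the claim.
\end{proof}

The forms $\eta_n$ are bounded in $L^2$. By Stokes' formula,
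$$\sM_n(\partial\dbar h_n,\partial\dbar h_n)=0\qquad\text{and}\qquad\sQ_n(\alpha,\partial\dbar h_n)=0.$$
Hence $\sM_n(\eta_n,\eta_n)\to0$ and $\sQ_n(\alpha,\eta_n)\to0$. By \eqref{e:MQ}, $\alpha_n$ and $\eta_n$ are orthogonal for both $\sM_n$ and $\sQ_n$. We conclude that
\begin{equation}\label{e:conv}
\sM_n(\alpha_n,\alpha_n)\to\sM(\alpha,\alpha),\qquad\sQ_n(\alpha_n,\alpha_n)\to\sQ(\alpha,\alpha).
\end{equation}
Apply this on the span of finitely many eigenforms of $B^{p,q}(X)$. The min-max principle and \eqref{e:MQ} give
$$\limsup_{n\to\infty}\frac{\lambda_j^{p,q}(Z_n)}{m-k}\leq\frac{\lambda_j^{p,q}(X)}{d-k}.$$
Together with (1), this proves \eqref{e:limit}.

It remains to prove $(*)$. Let $\nu_{n,1}\leq\nu_{n,2}\leq\cdots$ be all the eigenvalues of $\sQ_n$ with respect to $\sM_n$ on $B^{p,q}(Z_n)$, zeros included. They converge to the corresponding numbers $\nu_i$ for $X$. Take any $J$ with $\nu_J<\nu_{J+1}$. Let $W$ be the span of the first $J$ eigenforms on $X$, and $W_n:=\{\alpha_n:\alpha\in W\}$.

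By \eqref{e:conv}, $\dim W_n=J$ for $n$ large, and the trace of $\sQ_n$ on $W_n$ tends to $\nu_1+\cdots+\nu_J$. Let $c_{n,i}\in[0,1]$ be the squared norm of the projection onto $W_n$ of the $i$-th unit eigenform on $Z_n$. Then $\sum_ic_{n,i}=J$, and the trace equals
$$\sum_ic_{n,i}\nu_{n,i}\geq\sum_{i\leq J}\nu_{n,i}+(\nu_{n,J+1}-\nu_{n,J})\sum_{i\leq J}(1-c_{n,i}).$$
So $c_{n,i}\to1$ for $i\leq J$. With $J$ large, the distance from the form $a_n$ in $(*)$ to $W_n$ therefore tends to $0$. Since $W$ is finite dimensional, along a subsequence there is $\alpha\in W$ with $\|a_n-\alpha_n\|\to0$. By the Claim,
$$a_n=\alpha|_{Z_n}-\partial\dbar h_n+o(1)\quad\text{in }L^2,\qquad\|h_n\|\to0.$$
Integrating by parts against a test form gives $n^{-r}a_n\wedge[Z_n]\to\alpha\wedge\omega^r$. This completes the induction.
\end{proof}

\section{Almost singular points}\label{s:sing}

In this section $n$ is large. Every point of $X$ is the center of a chart $\B(1)$, with uniform bounds, on which $\oL$ has a frame $e$ with $c|z|^2\leq\varphi\leq C|z|^2$. We only use such charts, and we write $s=Fe^n$. The sub-mean inequality gives $\max\|s\|\leq Cn^d\|s\|_2$.

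The next lemma is the usual construction of peak sections \cite{Tian}.

\begin{lemma}\label{l:peak}
There are constants $c_0,\rho_0>0$ and a linear map $S$, from the bounded holomorphic functions on $\B(1)$ to $H^0(X,\oL^n)$, such that
$$\|S(Q)\|_2\leq C\sup|Q|,\qquad\|S(Q)/e^n-Q\|_{\Cc^1(\B(\rho_0))}\leq\exp(-c_0n)\sup|Q|.$$
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function on $\B(1)$, equal to $1$ on $\B(1/2)$. Let $v$ be the minimal solution of $\dbar v=Qe^n\dbar\chi$. By H\"ormander's estimate \cite[Chapter VIII]{Dem}, $\|v\|_2\leq\exp(-cn)\sup|Q|$. Put $S(Q):=\chi Qe^n-v$. The section $v$ is holomorphic on $\B(1/2)$, and $\varphi\leq4C\rho_0^2$ on $\B(2\rho_0)$. For $\rho_0$ small, Cauchy's inequalities give the result.
\end{proof}

For $0<\delta\leq1\leq M$, let $\mathcal J(\delta,M)$ be the set of pairs $(a,b)\in\C^r\times\C^{r\times d}$ such that $|a|\leq\delta M$, $|b|\leq M$, and the least singular value of $b$ is at most $\delta M$. Some row of such a matrix $b$ is within $\sqrt r\,\delta M$ of the span of the other rows. By Fubini's theorem,
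\begin{equation}\label{e:jets}
{\rm Vol}\,\mathcal J(\delta,M)\leq CM^C\delta^{2r+2(d-r+1)}=CM^C\delta^{2d+2}.
\end{equation}

We first estimate the probability of one almost singular point. For similar bounds, see \cite{AG1}.

\begin{lemma}\label{l:one}
Let $s^0\in H_n$ with $\|s^0\|_2\leq n^d$, let $0<b\leq1$, and let $s=s^0+b\xi$, where $\xi$ has law $\bP_n$. For $0<\delta\leq n^{-2}$, the probability that $\|\xi\|_2>n^d$ or $\min_{Z_s}\tau_s\leq\delta$ is at most $(n/b)^C\delta^2+e^{-n}$.
\end{lemma}

\begin{proof}
Since $\dim H_n\leq Cn^d$, we have $\|\xi\|_2\leq n^d$ outside an event of probability $e^{-n}$. Assume this bound. Take a $\delta$-net of $X$ with at most $C\delta^{-2d}$ points. If $\tau_s\leq\delta$ at a point of $Z_s$, let $y$ be the nearest point of the net. In the chart centered at $y$, Cauchy's inequalities give $(F(0),\dd F(0))\in\mathcal J(\delta,n^C)$.

By Lemma \ref{l:peak}, applied to affine functions, the map $s\mapsto(F(0),\dd F(0))$ has a right inverse of bounded norm. So this Gaussian vector has density at most $Cb^{-2r(d+1)}$. We conclude by \eqref{e:jets} and a union bound.
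\end{proof}

We now consider many almost singular points. Fix $0<\vep<1$ and put
$$\delta:=e^{-\vep n},\qquad\Sigma_s:=\{x\in Z_s:\ \tau_s(x)\leq\delta\max\|s\|\}.$$
Let $\eta:=\vep/C_1$, where $C_1$ is a large constant, and let $\rho:=\sqrt\eta$. Cover $X$ by finitely many balls $U_a$, each of which is the ball $\B(\rho)$ of a chart. For $I\subset\{1,\ldots,d\}$ with $|I|=m$, let $\pi_I:\C^d\to\C^m$ be the coordinate projection.

Let $A\geq1$ and $\ell:=\lfloor\eta n/A\rfloor$. We say that $s$ is \textit{$(\vep,A)$-regular} if for all $a$ and $I$, there is a polynomial $P$ on $\C^m$ of degree at most $\ell$ such that
\begin{equation}\label{e:regular}
\sup_{\B(1)}|P|=1\qquad\text{and}\qquad|P\circ\pi_I|\leq e^{-A\ell}\ \text{ on }\Sigma_s\cap\overline U_a.
\end{equation}

\begin{proposition}\label{p:many}
There is $c=c(\vep,A)>0$ such that for $n$ large, $s$ is $(\vep,A)$-regular outside an event of $\bP_n$-probability at most $e^{-cn^{m+1}}$.
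\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $\vep$, $\eta$ or $A$. Outside an event of probability at most $\exp(-e^{\eta n})$, we have $\|s\|_2\leq e^{\eta n}$. Assume this bound. Then $F$ and its derivatives of order at most $2$ are bounded by $e^{C\eta n}$ on $\overline U_a$, since $\varphi\leq C\eta$ on $\B(2\rho)$.

Suppose that \eqref{e:regular} cannot be achieved for some $a$ and $I$, and put $E:=\pi_I(\Sigma_s\cap\overline U_a)$. Then $\sup_{\B(1)}|P|\leq e^{\eta n}\sup_E|P|$ for all $P$ of degree at most $\ell$. Let $N:=\binom{\ell+m}m$. Choose $N$ Fekete points of $E$, that is, points maximizing the modulus of the Vandermonde determinant. Their Lagrange polynomials are bounded by $1$ on $E$, and hence by $e^{\eta n}$ on $\B(1)$. Lift these points to $x_1,\ldots,x_N\in\Sigma_s\cap\overline U_a$.

Fix a $\delta$-net of $\overline U_a$ with at most $C\delta^{-2d}$ points, and let $y_i$ be a point of the net nearest to $x_i$. Then
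\begin{equation}\label{e:bad}
\big(F(y_i),\dd F(y_i)\big)\in\mathcal J\big(\delta,e^{C\eta n}\big)\qquad\text{for all }i.
\end{equation}
The values of the Lagrange polynomials at the points $\pi_I(y_i)$ form a matrix within $CNe^{\eta n}\delta=o(1)$ of the identity. Taking linear combinations, we obtain holomorphic functions $P_i$ on $\B(1)\subset\C^d$ with
\begin{equation}\label{e:free}
P_i(y_i)=1,\qquad P_i(y_{i'})=0\ \text{ for }i'\neq i,\qquad|P_i|\leq2e^{\eta n}.
\end{equation}

Now fix any tuple $(y_i)$ in the net for which such functions exist, and let us bound the probability of \eqref{e:bad}. The function $\sum_iP_i^2l_i$, with suitable affine functions $l_i$, has any prescribed $1$-jets at the points $y_i$. Its supremum is at most $CNe^{3\eta n}$ times the norm of the data. Apply the map $S$ of Lemma \ref{l:peak} to it. For $C_1$ large, this changes the jets by an operator of norm $o(1)$. So the map
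$$H_n\ni s\longmapsto\big(F(y_i),\dd F(y_i)\big)_{i\leq N}\in\C^{r(d+1)N}$$
has a right inverse of norm at most $e^{4\eta n}$. Hence this Gaussian vector has density at most $e^{C\eta nN}$. By \eqref{e:jets}, the probability of \eqref{e:bad} is at most $(\delta^{2d+2}e^{C\eta n})^N$.

There are at most $(C\delta^{-2d})^N$ tuples. The total probability for given $a$ and $I$ is therefore at most
$$\big(\delta^2e^{C\eta n}\big)^N\leq e^{-\vep nN}$$
when $C_1$ is large. Since $N\geq c(\vep,A)n^m$ and there are finitely many pairs $(a,I)$, the proposition follows.
\end{proof}

\section{Large deviations and proof of Theorem \ref{t:3}}\label{s:dev}

\begin{proof}[Proof of Theorem \ref{t:3} (1)]
Apply Lemma \ref{l:one} with $s^0=0$, $b=1$ and $\delta$ a large negative power of $n$. By the Borel--Cantelli lemma, almost surely $\kappa(s_n)\leq n^C$ for $n$ large. So Theorem \ref{t:2} (2) applies.
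\end{proof}

\subsection{The upper bound}

We show that the set $\Sigma_s$ of a regular section can be removed without changing low eigenfunctions much. In this subsection, the $L^2$ norms on $Z=Z_s$ are not normalized.

\begin{lemma}\label{l:cut}
Fix $\vep$ and $\lambda$. Let $s$ be $(\vep,A)$-regular, with $\kappa(s)<\infty$ and $\ell\geq1$. There is a Lipschitz function $0\leq\psi\leq1$ on $Z$, vanishing on $\Sigma_s$, such that
$$\|(1-\psi)f\|+\|f\,\dd\psi\|\leq C'A^{-1/(8m)}\|f\|$$
for every real function $f$ in the span of the eigenfunctions with eigenvalues at most $\lambda$. The constant $C'$ depends on $\vep$ and $\lambda$, but not on $A$, $n$ or $s$.
\end{lemma}

\begin{proof}
Assume that $\|f\|=1$. Fix $a$. For each $I$, let $P$ be as in \eqref{e:regular} and put
$$v_I:=\max\Big(-1,\frac{\log|P|}{A\ell}\Big)\quad\text{on }\B(1)\subset\C^m.$$
This function is Lipschitz and plurisubharmonic, with values in $[-1,0]$. The functions $\ell^{-1}\log|P|$ have logarithmic growth and supremum $0$ on $\B(1)$, so they lie in a fixed compact subset of $L^1_{\rm loc}(\C^m)$. Thus $\|v_I\|_{L^1}\leq C/A$. Put
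$$u_a:=\max_I\,v_I\circ\pi_I.$$
It is plurisubharmonic on the chart, and equals $-1$ on $\Sigma_s\cap\overline U_a$.

Let $\widetilde\chi_a$ be a cut-off function in the chart, equal to $1$ on $U_a$, and let $g:=\widetilde\chi_af$. Since $Z$ is a complex submanifold, the Laplacian of $\widetilde\chi_a|_Z$ is bounded by a multiple of $|\ddc\widetilde\chi_a|$. Hence $\|g\|+\|\dd g\|+\|\Delta g\|\leq C'$.

Let $\dd V$ be the Euclidean volume form of $\C^m$, and let $\mu_I$ be the image by $\pi_I$ of the measure $g^2\pi_I^*\dd V$ on $Z$. For a test form $\gamma$ of degree $2m-1$ on $\C^m$, Stokes' formula gives
$$\Big|\int_Zg^2\,\pi_I^*\dd\gamma\Big|=\Big|\int_Z\dd(g^2)\wedge\pi_I^*\gamma\Big|\leq C'\sup|\gamma|.$$
So $\mu_I$ has a compactly supported density of total variation at most $C'$. By the Sobolev inequality, this density is bounded in $L^{2m/(2m-1)}$. The volume form of $Z$ is comparable to $\sum_I\pi_I^*\dd V$, and $|u_a|\leq|v_I\circ\pi_I|$ for every $I$. H\"older's inequality now yields
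\begin{equation}\label{e:ug}
\|u_ag\|^2\leq C\sum_I\int v_I^2\,\dd\mu_I\leq C'A^{-1/(2m)}.
\end{equation}

The function $1+u_a$ is non-negative and subharmonic on $Z$. So $w:=(1+u_a)^2-1$ satisfies $-\Delta w\geq2|\dd u_a|^2$ in the sense of distributions, and $2u_a\leq w\leq0$. Therefore
\begin{equation}\label{e:gdu}
2\|g\,\dd u_a\|^2\leq-\int_Zw\,\Delta(g^2)=\int_Zw\,\big(2|\dd g|^2-2g\Delta g\big)\leq4\|u_ag\|\,\|\Delta g\|\leq C'A^{-1/(4m)}.
\end{equation}
Finally, let $(\chi_a)$ be a partition of unity subordinate to $(U_a)$, and put $\psi:=1+\sum_a\chi_au_a$. The estimate follows from \eqref{e:ug} and \eqref{e:gdu}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:3} (2)]
For $n$ large, $\kappa(s)<\infty$ almost surely, by Bertini's theorem. Suppose that $s$ is $(\vep,A)$-regular and that $\lambda_j(Z_s)\leq\lambda$. Normalize $s$ as in Section \ref{s:tube}, and take $K:=2e^{\vep n}$.

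Let $f$ run through the span of the first $j+1$ eigenfunctions of $Z_s$, the constant one included. The functions $\psi f$ of Lemma \ref{l:cut} have compact support in $Z^K$. They satisfy
$$\|\psi f\|\geq\big(1-C'A^{-1/(8m)}\big)\|f\|,\qquad\|\dd(\psi f)\|\leq\big(\sqrt\lambda+C'A^{-1/(8m)}\big)\|f\|.$$
For $A$ large, Proposition \ref{p:transplant}, the min-max principle and \eqref{e:apply} give
$$\Big(\frac1{\lambda_j(X)}+C\vep\Big)^{-1}\leq\lambda_j(X,\theta)\leq\frac dm\lambda+C'A^{-1/(8m)}+o(1)\qquad\text{as }n\to\infty.$$
Since $\frac dm\lambda<\lambda_j(X)$, we can choose $\vep$ small, and then $A$ large, so that this fails for $n$ large. With this choice, $\lambda_j(Z_s)\leq\lambda$ implies that $s$ is not $(\vep,A)$-regular. Proposition \ref{p:many} concludes the proof.
\end{proof}

\subsection{The hole event and the lower bound}

Fix $\lambda>0$ and $j\geq1$. Choose $n_0$ such that $\oL^{n_0}$ and $\oL^{n_0+1}$ are very ample. Take generic sections
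$$\sigma_{1,0},\ldots,\sigma_{1,j},\ \sigma_2,\ldots,\sigma_r,\ \gamma\in H^0(X,\oL^{n_0}),\qquad\gamma'\in H^0(X,\oL^{n_0+1}),$$
all of norm at most $1$ everywhere. Put $\sigma_1:=\sigma_{1,0}\cdots\sigma_{1,j}$ and $\sigma:=(\sigma_1,\ldots,\sigma_r)$. The zero set $Y$ of $\sigma$ is a union of $j+1$ compact manifolds $Y_l$ of dimension $m$.

Let $Y'$ be the set of points of $Y$ that lie on only one $Y_l$ and where $\gamma\gamma'\neq0$. The complement of $Y'$ in $Y_l$ is a divisor, which has zero capacity. So there are smooth functions $f_l$, compactly supported in $Y_l\cap Y'$, with $\|\dd f_l\|^2<\lambda\|f_l\|^2$. Their supports are disjoint. Fix an open set $D\Subset Y'$ containing them. This is our hole.

For $n$ large, there are monomials $\gamma_{n,i}$ in $\gamma$ and $\gamma'$ such that
$$s^0:=(\sigma_1\gamma_{n,1},\ldots,\sigma_r\gamma_{n,r})\in H_n.$$
We have $\|s^0\|_2\leq C$. Let $W_n\subset H_n$ be the space of sections vanishing to second order along $Y$. Its codimension $N_n$ is $O(n^m)$, by the Hilbert polynomial of the first infinitesimal neighborhood of $Y$. For $A>0$, define the event
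$$\mathcal E_n:=\big\{s\in H_n:\ \dist(s-s^0,W_n)\leq e^{-An},\ \text{ the projection of $s$ onto $W_n$ has norm at most }e^n\big\}.$$
On this event, the normal derivative of $s$ along $Y$ is dominated on $D$ by that of $s^0$, so its determinant has no zero in $D$. This way of forcing a hole is the one used in \cite{SZZ}. In the rest of this section, constants also depend on $\lambda$, $j$ and the above choices.

\begin{lemma}\label{l:hole}
There is $A>0$ such that for $n$ large, every $s\in\mathcal E_n$ with $\kappa(s)<\infty$ satisfies $\lambda_j(Z_s)\leq\lambda$.
\end{lemma}

\begin{proof}
On a fixed neighborhood of $\overline D$ in $X$, we have $\|\gamma_{n,i}\|\geq e^{-Cn}$. Cover $\overline D$ by finitely many charts with coordinates $(z,y)$, where $y$ is the local expression of $\sigma$. After dividing its $i$-th component by $\gamma_{n,i}$, the equation $s=0$ becomes
$$y+q_1(z,y)+q_2(z,y)=0.$$
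Here $q_1$ and $q_2$ are holomorphic, and
$$|q_1|\leq e^{C_2n}|y|^2,\qquad|\partial_yq_1|\leq e^{C_2n}|y|,\qquad|q_2|+|\partial_yq_2|\leq e^{(C_2-A)n},$$
with $C_2$ independent of $A$. Take $A:=4C_2$. For $n$ large, $y\mapsto-q_1-q_2$ is a contraction of the ball $\{|y|\leq e^{-2C_2n}\}$, with values in $\{|y|\leq2e^{-3C_2n}\}$. So in this ball $Z_s$ is the graph of a single holomorphic function of $z$, bounded by $2e^{-3C_2n}$.

By uniqueness, these graphs agree on overlaps. By Cauchy's inequalities, they form a submanifold that converges to $Y$ in $\Cc^1$ near $\overline D$, uniformly in $s\in\mathcal E_n$. Transplanting the $f_l$ gives $j+1$ functions on $Z_s$ with disjoint supports and Rayleigh quotients less than $\lambda$. The min-max principle ends the proof.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{t:2} and \ref{t:3}]
The two conditions defining $\mathcal E_n$ are independent. The second has probability at least $1/2$. The first is a ball of radius $e^{-An}$ in $\C^{N_n}$, whose center has bounded norm. Hence
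$$\bP_n(\mathcal E_n)\geq c\,\frac{e^{-2AnN_n}}{N_n!}\geq e^{-Cn^{m+1}}.$$
With Lemma \ref{l:hole}, this proves the lower bound in Theorem \ref{t:3} (2).

The set $\mathcal E_n$ contains the ball of center $s^0$ and radius $e^{-An}$. Apply Lemma \ref{l:one} with $b=n^{-d}e^{-An}$ and $\delta=e^{-C'n}$, where $C'$ is large. We find $s_n\in\mathcal E_n$ with $\log^+\kappa(s_n)=O(n)$. This proves Theorem \ref{t:2} (3).
\end{proof}

\begin{remark}\label{r:hole}\rm
Suppose that $Z_s$ misses a fixed non-empty open subset of $X$. Lemma \ref{l:equi} then forces $\log\kappa(s)\geq cn$ for $n$ large. So the hole event in $X$ lies in the regime where the error term of Theorem \ref{t:2} (1) is at least of order one. That theorem would give a uniform spectral gap under this conditioning if one knew that $\log\kappa(s)=O(n)$ with high conditional probability. We have not proved this bound.
\end{remark}

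\section{Examples on the projective space and on a torus}\label{s:ex}

\subsection{Projective space}

Let $X=\P^d$ and $\oL=\mathcal O(1)$, with the Fubini--Study form for which lines have area $1$. The eigenvalues on functions are $4\pi l(l+d)$, $l\geq0$. By Theorem \ref{t:2}, every sequence with $\log^+\kappa(s_n)=o(n)$ satisfies $\lambda_1(Z_{s_n})\to4\pi m(d+1)/d$. This is the upper bound of Bourguignon--Li--Yau \cite{BLY}.

Theorem \ref{t:1} also lets us replace the induced metric by the canonical one. Let $r=1$ and $n>d+1$. By the Aubin--Yau theorem, $Z_s$ carries a unique K\"ahler--Einstein form $\omega_{\rm KE}$ in the class of $\omega|_{Z_s}$.

\begin{corollary}
For hypersurfaces of $\P^d$ of degree $n>d+1$, assertions (1) and (2) of Theorem \ref{t:2} remain true when $Z_s$ is endowed with $\omega_{\rm KE}$.
\end{corollary}

\begin{proof}
Write $\omega_{\rm KE}=\omega+\ddc v$. By adjunction, the Chern form of $K_{Z_s}$ for the metric induced by $\omega$ is $(n-d-1)\omega+\ddc\log\tau_s$. So, after adding a constant to $v$,
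$$(\omega+\ddc v)^m=e^{2(n-d-1)v}\,\tau_s^{-2}\,\omega^m.$$
The maximum principle gives $(n-d-1)\osc v\leq\osc\log\tau_s$. Since $\tau_s\leq Cn\max\|s\|$, the right side is at most $\log(Cn\kappa(s))$. Apply Theorem \ref{t:1} on $Z_s$.
\end{proof}

For a plane curve, the hyperbolic metric is $2\pi(n-3)\omega_{\rm KE}$. So every smooth plane curve of degree $n\geq4$ has hyperbolic spectral gap at least $c/(n+\log^+\kappa(s))$.

\subsection{Abelian variety}

Let $X$ be an abelian variety with $\omega$ flat, and let $\xi$ run through the non-zero vectors of the dual lattice. By \eqref{e:mult}, each $\xi$ contributes the eigenvalue $4\pi^2|\xi|^2$ to $B^{p,q}(X)$, with the multiplicity $b_{p,q}$ of \eqref{e:b}.

Take $d=3$ and $r=1$, so that $Z_s$ is a surface. By Theorem \ref{t:3}, its non-zero spectrum on $1$-forms converges almost surely. Each $\xi$ contributes
$$\tfrac23\cdot4\pi^2|\xi|^2\ \text{ with multiplicity }2,\qquad\tfrac12\cdot4\pi^2|\xi|^2\ \text{ with multiplicity }4.$$
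On $2$-forms, the same values appear with multiplicities $2$ and $8$. Thus the spectrum on forms is not a rescaled copy of that of the torus: each eigenvalue of $X$ splits according to the degree of the primitive form that generates it.

\end{document}
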